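# Reading the Expansion History from the Gravitational Waves of Cosmic Strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cosmic strings radiate gravitational waves throughout cosmic history, and their spectrum has been proposed as a record of the universe before nucleosynthesis. So far this record has been read by fitting templates for chosen histories. We solve the inverse problem without a template, in the velocity-dependent one-scale model, keeping all harmonics and making no scaling assumption. We prove that the spectrum and the recent expansion determine the earlier expansion uniquely, including phases of matter domination, kination and inflation. At small tension, for loops that decay in the radiation era, we invert the spectrum explicitly. In the limit, any frequency band fixes the shape of the equation of state even if the tension and loop size are unknown. Finally, a broadband measurement of accuracy $\delta$ determines the Hubble rate to order $1/\ln(1/\delta)$, and we show that this order cannot be improved.

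## I. Introduction

The detection of gravitational waves (GWs) [1] has opened a way to observe times before Big Bang Nucleosynthesis (BBN). Cosmic strings are a promising source for this purpose. A string network keeps shedding loops, and each loop radiates until it disappears, so the resulting background samples many epochs [2].

Cui, Lewicki, Morrissey and Wells [3,4] showed that an era with $\rho\propto a^{-n}$ gives the fundamental mode the slope $(8-2n)/(2-n)$ for $n>10/3$, and $-1$ otherwise. The end of the era, at temperature $T_\Delta$, produces a break at $f_\Delta\propto T_\Delta(\alpha G\mu)^{-1/2}$, where $\mu$ is the tension and $\alpha$ sets the loop size. They proposed using these features to build a timeline of the early universe.

Later work has refined the prediction. High harmonics turn the slope $-1$ into $-1/3$ [5,6], and the delayed response of the network moves the break [6]. Spectra are known for intermediate matter, kination and inflationary eras [6–8], and there are accurate analytic templates [9,10]. Forecasts now address the recovery of string parameters and the identification of a kination era [11,12].

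These studies either compute the spectrum of a given history or fit a family with a few parameters. They do not decide whether two different histories can have the same spectrum. Slopes cannot settle this, since a whole range of $n$ shares one slope. The analogous question for cosmological particle production was studied in Ref. [13], but we know of no answer for strings.

In this paper we treat the Hubble rate as an arbitrary function. We show that the spectrum determines it, give an explicit inversion at small tension, and find the optimal order of the reconstruction error.

## II. GW from an Evolving String Network

By a *history* we mean a scale factor $a(t)$ whose Hubble rate $H$ is positive and locally Lipschitz. The equation of state $w$, defined by $3(1+w)=-2\,d\ln H/d\ln a$, may jump.

The long strings have correlation length $L$ and velocity $0<v\le1/\sqrt2$. They obey the velocity-dependent one-scale (VOS) equations [14],

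$$
\dot L=(1+v^2)HL+bv,\qquad \dot v=(1-v^2)\left[\frac{k(v)}{L}-2Hv\right], \tag{1}
$$

where $2b=0.23$ is the chopping efficiency and

$$
k(v)=\frac{2\sqrt2}{\pi}(1-v^2)(1+\hat v)\frac{1-\hat v^2}{1+\hat v^2},\qquad \hat v=2\sqrt2\,v^3 .
$$

Following Refs. [9,10,15], loops are born with length $\alpha L$, at a rate $\sqrt2\,\mathcal F bv/(\alpha L^4)$ per unit volume, where $\mathcal F\simeq0.1$. In a scaling era this is the prescription of Ref. [3] with $\alpha$ rescaled. Each loop radiates power $\Gamma_jG\mu^2$ in harmonic $j$, with $\Gamma_j/\Gamma=j^{-q}/\zeta(q)$ and $1<q\le2$. Cusps give $q=4/3$.

Set $\epsilon=\Gamma G\mu/\alpha$, and label a loop by the value of $\chi=L+\epsilon t$ at its birth. Its length at time $t$ is then $\alpha(\chi-\epsilon t)$.

It is useful to introduce

$$
x=\ln\frac La,\qquad p=\frac{b}{HLv+b}\in(0,1).
$$

Equation (1) gives $\dot x=bv/(pL)>0$ in *every* history, so $x$ can serve as a clock. In terms of it,

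$$
\frac{dt}{dx}=\frac{p\,ae^x}{bv},\qquad \frac{d\ln a}{dx}=\frac{1-p}{v^2},\qquad \frac{dv}{dx}=\frac{1-v^2}{v}\left[\frac{kp}{b}-2(1-p)\right], \tag{2}
$$

and $aH=b(1-p)e^{-x}/(pv)$. The unknown function $H$ has been traded for $p$, in which Eq. (2) is affine.

The comoving number of loops born in $dx$ is $\sqrt2\,\mathcal F/\alpha$ times

$$
e^{-3x}p\,dx=\nu(\chi)\,d\chi,\qquad \nu=\frac{bv\,a^3}{L^4(\dot L+\epsilon)} . \tag{3}
$$

Let $f$ be the comoving frequency, and put $e^y=2/(\alpha f)$. The spectrum is

$$
\Omega_{GW}(f)=\sum_{j\ge1}\frac{\Gamma_j}{\Gamma}\,\Omega_1(f/j), \tag{4}
$$

where $\Omega_1$ is the spectrum obtained by placing all the power in the fundamental mode. That mode has frequency $f$ when $ae^y+\epsilon t=\chi$. Adding the redshifted energy of all such loops gives

$$
\Omega_1=Ce^y\int_{t_y}^{t_0}dt\,a^2\,\nu(ae^y+\epsilon t). \tag{5}
$$

Here $C=\sqrt2\,\mathcal F\epsilon\mu/(\rho_ca_0^4)$, the subscript $0$ denotes today, and $t_y$ is the time at which $x=y$. This is the standard VOS spectrum [9,10].

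Changing variables from emission time to birth time gives the equivalent form

$$
\Omega_1=C\int_{x\ge y}dx\;e^{-3x}p(x)\,K(x_e,y),\qquad K=\frac{a^2}{aH+\epsilon e^{-y}} . \tag{6}
$$

The kernel $K$ is evaluated at the emission time $x_e(x,y)\ge x$, which is defined by

$$
a(x_e)e^y+\epsilon t(x_e)=\chi(x). \tag{7}
$$

Only $x_e\le x_0$ contributes. Thus a loop born at $x$ radiates only above the frequency $2e^{-x}/\alpha$, as noted in Ref. [9]. Because $x$ always increases, the spectrum below this frequency involves only later times.

## III. Reconstruction of Arbitrary Cosmologies

Below, a tilde marks a second history with its own network, and $\Delta$ denotes a difference between the two.

**Result 1.** *Fix the string parameters. Let two histories coincide on some final interval $[t_1,t_0]$, however short, and allow their networks arbitrary initial conditions. Suppose that their spectra agree for $f\le2e^{-x_*}/\alpha$, where $x_*<x_0$. Then $a$, $H$, $L$ and $v$ coincide at all times with $x\ge x_*$ at which both networks exist.*

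By Eq. (6), this part of the spectrum does not involve $x<x_*$. The range of times is therefore the largest possible.

*Removing the harmonics.* Since $\Omega_1$ vanishes for $y\ge x_0$, the sum (4) is finite. Möbius inversion, a method used in other physical inverse problems [16], gives

$$
\Omega_1(f)=\zeta(q)\sum_{j\ge1}\mu_{\rm M}(j)\,j^{-q}\,\Omega_{GW}(f/j), \tag{8}
$$

where $\mu_{\rm M}$ is the Möbius function. Hence $\Delta\Omega_1=0$ for $y\ge x_*$.

*The network today.* The lower edge of the spectrum fixes $x_0$, and so $L_0$ and $h_0=H_0L_0$. Just inside the edge, $t_0-t_y\simeq(x_0-y)/\dot x$, and Eq. (5) gives

$$
\lim_{y\uparrow x_0}\frac{\Omega_1}{x_0-y}=\frac{Cb\,a_0^2\,e^{-2x_0}}{(h_0v_0+b)\,[h_0(1+v_0^2)+bv_0+\epsilon]} .
$$

The right side decreases strictly with $v_0$, so it fixes $v_0$. By uniqueness for Eq. (1), the two networks coincide on $[t_1,t_0]$.

*Stepping back in time.* Suppose the two solutions agree for $x\ge x_1$, with $x_*<x_1<x_0$. We show that they also agree on $[x_1-d,x_1]$ for small $d$. Define

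$$
P(x)=\int_x^{x_1}\Delta p\,dx',\qquad P_*=\max_{[x_1-d,\,x_1]}|P| .
$$

All implied constants in this step are independent of $d$.

Equation (2) has the form $Z'=F_0(x,Z)+pF_1(x,Z)$, with $Z=(t,a,v)$ and smooth $F_0,F_1$. Subtract the integrated equations for the two histories and integrate the term $\Delta p\,F_1$ by parts. Gronwall's inequality then gives $\Delta Z=O(P_*)$.

Take $y\in[x_1-d,x_1]$. Loops born at $x\ge x_1$ contribute equally to both spectra. For $x\in[y,x_1]$, the left side of Eq. (7) has a derivative in $x_e$ that is bounded below by a positive constant. It follows that $x_e=y+O(d)<x_0$ and $\Delta x_e=O(P_*)$. Also $x_e(y,y)=y$, and $\partial_xx_e$ is Lipschitz and bounded away from zero.

Suppressing the argument $y$, Eq. (6) gives

$$
\frac{\Delta\Omega_1}{C}=\int_y^{x_1}dx\,e^{-3x}\Big\{\Delta p\,K(x_e)+\tilde p\,[K(x_e)-K(\tilde x_e)]+\tilde p\,[K-\tilde K](\tilde x_e)\Big\}. \tag{9}
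$$

The second term contributes $O(dP_*)$, because $K$ is Lipschitz.

For the third term, note that $aH$ decreases with $p$ at fixed $x$ and $Z$, so $\partial K/\partial p>0$. Therefore

$$
K-\tilde K=Q\,\Delta p+O(P_*),
$$

where $Q$ is the average of $\partial K/\partial p$ between $p$ and $\tilde p$. The function $Q$ is positive and Lipschitz. Now use $\tilde x_e$ as the integration variable in this term. Its range contains $[y,x_1]$, and $\Delta p$ vanishes on the rest of that range.

The first and third terms thus have the same form and the *same sign*. Together they give

$$
\frac{\Delta\Omega_1}{C}=\int_y^{x_1}dx\,W(x,y)\,\Delta p(x)+O(dP_*),
$$

where $W$ is uniformly Lipschitz in $x$ and bounded below by a positive constant. One integration by parts yields

$$
0=W(y,y)P(y)+O(dP_*).
$$

Taking the maximum over $y$ gives $P_*=O(dP_*)$. Hence $P_*=0$ for small $d$, and so $\Delta p=0$ and $\Delta Z=0$.

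The interval of agreement is closed by continuity, and we have shown that it can always be extended. This proves Result 1. ∎

## IV. Explicit Inversion and Its Resolution

Result 1 uses the first radiation emitted by each loop. In a radiation era this is a fraction of order $\epsilon^{3/2}$ of the signal at that frequency, and $\epsilon\lesssim10^{-9}$ for $G\mu\lesssim10^{-11}$. A usable inversion must rely on the bulk of the emission, which comes much later. Many loops born before BBN emit this bulk in the known radiation era, and for them the first stage of the problem becomes linear.

Choose units in which the late radiation era has $a\simeq\sqrt t$ for $t\ge1$. In this section we neglect the subsequent matter era and send $t_0\to\infty$ at fixed $C$.

Fix $M_0$ and $0<\kappa<1/2$. Let $\mathcal C$ be the class of histories, with networks defined for $0<L<\infty$, that satisfy:

1. $M_0^{-1}\le HL\le M_0$, $\;v\ge M_0^{-1}$ and $|w|\le M_0$ at all times.
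2. $M_0^{-1}\le L(1)\le M_0$, and $|\ln(a/\sqrt t)|\le M_0t^{-\kappa}$ for $t\ge1$.
3. $a\le M_0e^{\kappa x}$ for $t\le1$.

Condition 1 excludes a network frozen by prolonged inflation, but it does not require scaling. A scaling era has $a\propto e^{2x/(n-2)}$, so condition 3 allows all $2<n\le6$. From now on $M$ and $c$ denote positive constants that depend only on $M_0$, $\kappa$, $q$ and $b$.

### The spectrum as a convolution

Define

$$
r=\frac{bv}{\dot L}\in(0,1),\qquad S(\sigma)=\frac{r\,a^3}{L^{3/2}}\bigg|_{L=e^{-2\sigma}} . \tag{10}
$$

The source function $S$ depends on the history and the long strings, but not on $G\mu$, $\alpha$ or $\mathcal F$. We measure frequency by $\sigma=\ln(f/f_c)$, with $f_c=2/(\alpha\sqrt\epsilon)$, and amplitude in units of $\Omega_c=\tfrac43C\epsilon^{-3/2}$.

**Result 2.** *For every history in $\mathcal C$, every $\epsilon\le1$ and every $\sigma$,*

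$$
\left|\frac{\Omega_{GW}}{\Omega_c}-(T*S)(\sigma)\right|\le M\epsilon^\kappa\,(1+e^{3\sigma}). \tag{11}
$$

*The kernel is $T(u)=\sum_j(\Gamma_j/\Gamma)\,\mathcal K(u-\ln j)$, where*

$$
\mathcal K(u)=\frac{3g^3}{\sqrt{1+4e^{2u}}},\qquad g=\frac{2e^u}{1+\sqrt{1+4e^{2u}}} . \tag{12}
$$

*For $1-q<\mathrm{Re}\,s<3$ its transform is*

$$
\hat T(s)=\int du\,e^{-su}\,T(u)=\frac32\,\mathrm B\!\left(\frac{3-s}2,\,1+s\right)\frac{\zeta(q+s)}{\zeta(q)}, \tag{13}
$$

*where $\mathrm B$ is the Beta function. The transform has no zeros in this strip.*

This contains the known features of the spectrum. The relation $f=f_cL^{-1/2}$ gives the scaling of $f_\Delta$ [3,4]. A scaling era gives $S\propto f^{3-12/n}$, the slope for loops that decay later in the radiation era [6]. The pole of $\zeta$ gives the $f^{1-q}$ tail [5,6].

*The leading term.* Put $\nu_0(L)=ra^3/L^4$, $\;e^y=\sqrt\epsilon\,Y$ and $\tau=\epsilon t$, so that $Y=e^{-\sigma}$. In Eq. (5) replace $a$ by $\sqrt t$, $\nu$ by $\nu_0$, and $t_y$ by $0$. This gives

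$$
C\epsilon^{-3/2}\,Y\int_0^\infty d\tau\,\tau\,\nu_0(Y\sqrt\tau+\tau). \tag{14}
$$

Substitute $L=Y\sqrt\tau+\tau$ and $g=\sqrt{\tau/L}$. Then

$$
\frac{\sqrt L}{Y}=\frac g{1-g^2},\qquad dL=\frac{1+g^2}{2g^2}\,d\tau,
$$

and Eq. (14) becomes $\Omega_c\,\mathcal K*S$. Since $e^u=g/(1-g^2)$ and $\mathcal K\,du=3g^2dg$, the transform of $\mathcal K$ is the Beta integral in Eq. (13). The harmonics supply the zeta function. Neither factor vanishes in the strip.

*Bounds on the source.* Condition 1 keeps $\dot L$ between positive constants and keeps $r$ away from $0$ and $1$. With Eq. (1), it also makes $\ln\nu_0$ Lipschitz in $\ln L$. In particular, $L/t$ lies between positive constants for $t\ge1$, and $|t|\le M$ at earlier times.

Set $\beta=3\kappa/(1+\kappa)$, so that $2\kappa<\beta<1$. Conditions 2 and 3 give

$$
\nu_0\le M\,(L^{-5/2}+L^{\beta-4}),\qquad S\le M\,(1+e^{(3-2\beta)\sigma}). \tag{15}
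$$

For $\gamma=0$ or $\gamma=\kappa$, rescaling $\tau$ by $Y^2$ then gives

$$
Y\int_0^\infty d\tau\,\tau^{1-\gamma}\,\nu_0(Y\sqrt\tau+\tau)\le M\,Y^{-2\gamma}\,(1+Y^{2\beta-3}). \tag{16}
$$

The integral converges at $\tau=0$ because $\beta>2\kappa$.

*Late emission.* Let $t_2$ be a large constant, and put $t_m=\max(t_2,t_y)\le M(1+\epsilon Y^2)$. Consider a loop that radiates at $t\ge t_m$ and was born at time $t_b$ with correlation length $L_b$.

If $t_b\ge1$, then $\epsilon t_b/L_b=O(\epsilon)$. If $t_b<1$, then $\epsilon|t_b|/\chi=O(1/t)$, because $\chi\ge\epsilon t$. In both cases $\ln(\chi/L_b)=O(\epsilon+1/t)$. Using condition 2 and the Lipschitz bound on $\ln\nu_0$,

$$
a^2\,\nu(ae^y+\epsilon t)=t\,\nu_0(\sqrt t\,e^y+\epsilon t)\,\big[1+O(\epsilon+t^{-\kappa})\big].
$$

Equation (14) also includes the range $t<t_m$, which we bound by inserting the factor $(t_m/t)^\kappa\ge1$. By Eq. (16), both errors are at most $M\Omega_c\,\epsilon^\kappa(1+Y^{-3})$.

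*Early emission.* It remains to bound the true emission at $t\le t_2$. At such times $K\le a/H\le MaL\le Ma^2$. A loop born at $x$ radiates at frequency $y$ only when

$$
a\le L_be^{-y}\le Me^{(1+\kappa)x-y}.
$$

By Eq. (6), its total contribution is at most

$$
MCe^{-2y}\int_y^\infty dx\,e^{-(1-2\kappa)x}\le M\Omega_c\,\epsilon^\kappa\,Y^{2\kappa-3}.
$$

Finally, harmonic $j$ replaces $Y$ by $jY$, which can only reduce $1+Y^{-3}$. This proves Eq. (11). ∎

### From the spectrum to the source

For $\Lambda\ge1$, let $J_\Lambda(u)\propto u^{-4}\sin^4(\Lambda u/4)\,e^{-u^2}$, normalized to unit integral. Define the filter

$$
R_\Lambda(u)=\int\frac{d\omega}{2\pi}\,e^{i\omega u}\,\frac{\hat J_\Lambda(i\omega)}{\hat T(i\omega)} . \tag{17}
$$

The function $u^{-4}\sin^4(\Lambda u/4)$ has its Fourier transform supported in $[-\Lambda,\Lambda]$. Hence, for $|\mathrm{Re}\,s|\le4$ and $\omega=\mathrm{Im}\,s$,

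$$
|\hat J_\Lambda(s)|\le M\Lambda\,e^{-\max(|\omega|-\Lambda,\,0)^2/4}.
$$

Put $\vartheta=(q-1)/2$. In the strip $-\vartheta\le\mathrm{Re}\,s\le4$ the function $1/\hat T$ is analytic. Stirling's formula and the Euler product bound it by $M(1+|\omega|)^Me^{\pi|\omega|/2}$. Moving the contour to either edge of the strip gives

$$
|R_\Lambda(u)|\le Me^{2\Lambda}\min(e^{4u},e^{-\vartheta u}). \tag{18}
$$

Together with Eq. (15), this justifies exchanging integrals, so that $R_\Lambda*(T*S)=J_\Lambda*S$. Since $\ln S$ is Lipschitz and $J_\Lambda$ has first absolute moment $O(1/\Lambda)$ and Gaussian tails,

$$
|R_\Lambda*(T*S)-S|\le\frac{M}{\Lambda}\,S. \tag{19}
$$

The limit $\Lambda\to\infty$ is the inversion formula for $S$.

### From the source to the Hubble rate

With $z=\ln L$ as the clock, Eq. (1) becomes

$$
\frac{d\ln a}{dz}=\frac{1-r}{1+v^2},\qquad \frac{d\,\mathrm{artanh}\,v}{dz}=\frac{k(v)\,r}{bv}-\frac{2v(1-r)}{1+v^2}, \tag{20}
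$$

where $r=SL^{3/2}/a^3$. Once $S$ is known, this is a closed system for $a$ and $v$. The Hubble rate then follows from

$$
H=\frac{bv(1-r)}{r(1+v^2)L}. \tag{21}
$$

No initial data for the network are needed. To be precise, suppose two solutions obey condition 1 and have $|\Delta\ln S|\le E_*\le1$ on $[z_-,z_+]$. We claim that

$$
|\Delta\ln a|+|\Delta v|+|\Delta\ln H|\le M\left[E_*+e^{-c(z-z_-)}+e^{-c(z_+-z)}\right]. \tag{22}
$$

To prove this, first note that $k/v$ decreases with $v$:

$$
-\frac{d\ln(k/v)}{d\ln v}=\frac{1-2\hat v}{1+\hat v}+\frac{2v^2}{1-v^2}+\frac{12\hat v^2}{1-\hat v^4}>0. \tag{23}
$$

Indeed, the first term is negative only for $\hat v>1/2$. There it exceeds $-1/2$, while the last term exceeds $3$.

Put $X=-3\Delta\ln a$, $\;V=\Delta\,\mathrm{artanh}\,v$ and $E=\Delta\ln S$, so that $\Delta\ln r=X+E$. Applying the mean value theorem to Eq. (20) gives

$$
X'=A_1(X+E)+A_2V,\qquad V'=A_3(X+E)-A_4V. \tag{24}
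$$

By condition 1 and Eq. (23), all four functions $A_i(z)$ lie between positive constants.

We decouple this system by a Riccati transformation, as in the theory of exponential dichotomies [17]. Let

$$
\theta'=A_3-(A_1+A_4)\theta-A_2\theta^2,\qquad \theta(z_-)=0.
$$

Then $0\le\theta\le\sup A_3/\inf A_4$. The combination $U=V-\theta X$ obeys

$$
U'=-(A_4+A_2\theta)U+(A_3-A_1\theta)E,
$$

$$
X'=(A_1+A_2\theta)X+A_2U+A_1E.
$$

The first equation is damped forward in time, and the second is damped backward. The boundary values $U(z_-)$ and $X(z_+)$ are bounded, because $v$ and $\ln r$ are. Integrating each equation in its damped direction and using Eq. (21) proves Eq. (22).

Equations (17), (20) and (21) complete the inversion, and they have two consequences in the limit $\epsilon\to0$.

First, $\mathcal K(u)$ is analytic for $|\mathrm{Im}\,u|<\pi/2$, with the same decay on smaller strips as on the real axis. Hence $T*S$ is analytic, and its values on *any* frequency interval determine $S$. Sending $z_\pm\to\pm\infty$ in Eq. (22) shows that they determine the whole history.

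Second, $G\mu$, $\alpha$ and $\mathcal F$ enter only through $\Omega_c$ and $f_c$. Changing these rescales $S$ and shifts its argument, and both changes are absorbed in Eq. (20) by constant rescalings of $a$ and $L$. Thus $w(\ln a)$ is determined up to a shift of $\ln a$ *even if these string parameters are unknown*.

### The resolution limit

We now return to finite tension with known string parameters, and allow a finite band and measurement errors.

**Result 3.** *Let two histories in $\mathcal C$ have spectra that differ by at most $\delta\,\Omega_c$ for $|\sigma|\le\Sigma$. Put $N=-\ln(\delta+e^{-\Sigma}+\epsilon)$. For large $N$,*

$$
|\Delta\ln H(a)|\le\frac MN\qquad\text{for }|\ln a|\le cN. \tag{25}
$$

*The order $1/N$ is optimal. Take $M_0$ large enough, $\delta$ small, $\Sigma=\ln(1/\delta)$ and $\epsilon\le\delta^{5/\kappa}$. Then some history in $\mathcal C$ matches the spectrum of pure radiation to within $\delta\,\Omega_c$ on the band. Yet, at points of the window in Eq. (25), it has $|\Delta\ln H|\ge c/N$ and $|w-\tfrac13|\ge c$.*

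*Upper bound.* Put $\Sigma'=\kappa N/6\le\Sigma$. By Eq. (11),

$$
|T*\Delta S|\le Me^{-\kappa N/2}\qquad\text{for }|\sigma|\le\Sigma'.
$$

Outside this range, Eq. (15) gives $|T*\Delta S|\le M(1+e^{3\sigma})$. Apply $R_\Lambda$ and use Eq. (18) on the band and on the two tails. For some constant $c_1>0$,

$$
|J_\Lambda*\Delta S|\le Me^{2\Lambda-c_1N}\qquad\text{for }|\sigma|\le\Sigma'/5 .
$$

Choosing $\Lambda=c_1N/4$ in Eq. (19), we obtain

$$
|\Delta S|\le \frac{M}{N}(S+\tilde S)+Me^{-c_1N/2}.
$$

The Lipschitz bound gives $S\ge e^{-M(1+|\sigma|)}$. Hence $|\Delta\ln S|\le M/N$ on a window $|\sigma|\le c_2N$, for small enough $c_2$.

On the middle half of this window, Eq. (22) bounds $\Delta\ln a$ and $\Delta\ln H$ at equal $L$ by $M/N$. Since $\ln H$ is Lipschitz in $\ln a$, and $d\ln a/dz$ is bounded below, Eq. (25) follows.

*Lower bound.* We use a rapidly oscillating perturbation, as is usual for instability in inverse problems [18]. Pure radiation with a scaling network has a constant source $S_0$.

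Let $\phi\ge0$ be a smooth bump supported in $[0,1]$ with maximum $1$. Fix a small $\eta>0$, and for large $m$ set $\tilde S=S_0(1+\psi)$, where

$$
\psi(\sigma)=\frac{\eta}{m}\binom{m}{\lfloor m/2\rfloor}^{-1}\sum_{i=0}^m(-1)^i\binom mi\,\phi(m\sigma-i).
$$

The bumps do not overlap, so $\max|\psi|=\eta/m$ and $|\psi'|\le M\eta$.

The convolution $T*\psi$ involves the $m$th finite difference of $T$ with step $1/m$. Since $T$ is analytic and bounded for $|\mathrm{Im}\,u|\le1$, Cauchy's estimate bounds this difference by $Mm!/m^m\le M$. The central binomial coefficient is at least $2^m/(m+1)$, so

$$
|T*\psi|\le M2^{-m}. \tag{26}
$$

We must check that $\tilde S$ comes from a history in $\mathcal C$. In the variables $(a/\sqrt L,v)$, radiation scaling is a fixed point of Eq. (20), with $v\simeq0.66$. Its linearization is Eq. (24) with constant coefficients. The determinant $-A_1A_4-A_2A_3$ is negative, so the fixed point is a saddle.

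The stable eigenvalue lies below $-A_4$. At the fixed point $kr/(bv)=v$, so $A_4$ exceeds $1-v^2$ times the expression (23). This gives $A_4>1$.

The standard contraction argument at a hyperbolic fixed point [17] now yields a solution for all $z$ with $X,V=O(\eta/m)$. This solution returns to the fixed point at least as fast as $1/L$ at late times.

Define $H$ by Eq. (21), and define time by $dt=r\,dL/(bv)$ with $t=0$ at $L=0$. Then Eq. (1) holds and $w=\tfrac13+O(\eta)$. Conditions 1–3 are satisfied uniformly in $m$.

By Eqs. (11) and (26), the two spectra differ on the band by at most $M(2^{-m}+\delta^2)\,\Omega_c$. This is below $\delta\,\Omega_c$ for some $m$ of order $\ln(1/\delta)$, which is of order $N$.

Now consider the rising edge of the central bump, which lasts $O(1/m)$ $e$-folds. Across it $\ln\tilde S$ changes by at least $\eta/2m$, while $X$ and $V$ change only by $O(\eta/m^2)$. By Eq. (21), $\ln(Ha^2)$ changes by at least $\eta/3m$. For pure radiation $Ha^2$ is constant, so $|\Delta\ln H|\ge\eta/6m$ at one end of the edge.

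Finally, $d\ln(Ha^2)/d\ln a=(1-3w)/2$. Therefore $|w-\tfrac13|\ge c\eta$ somewhere on the same edge. ∎

## V. Discussion

Within the VOS model, the timeline proposed in Ref. [3] exists in a strong sense: given the recent expansion, no two earlier histories share a spectrum. At small tension the history can be recovered by one linear filter followed by two ordinary differential equations.

The cost of fine detail can be read from Eq. (13). A modulation $\cos\omega\sigma$ of the source is transmitted with squared amplitude

$$
|\hat T(i\omega)|^2=\frac{9\pi\omega}{(9+\omega^2)\sinh\pi\omega}\,\left|\frac{\zeta(q+i\omega)}{\zeta(q)}\right|^2 . \tag{27}
$$

The amplitude is below $0.13$ at $\omega=2$ and below $0.006$ at $\omega=4$. Even an order-one modulation with period $\pi/2$ in $\ln f$ therefore changes the spectrum by less than one percent. Asymptotically, a tenfold gain in precision extends the accessible $\omega$ by only $(2/\pi)\ln10\simeq1.5$. Result 3 shows that averages of $w$ over fixed ranges of $e$-folds can be recovered, but its pointwise value cannot be recovered stably.

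The results have different scopes. Result 1 holds at any tension and with the full late-time cosmology. It needs exact data down to the lowest frequency, and it relies on a sharp loop size at birth. Results 2 and 3 use the bulk of the signal, but they neglect the matter era and the small effect of $e^\pm$ annihilation after BBN. We have not evaluated their constants, so they are not a detector forecast.

All three results take $\alpha$, $\mathcal F$ and $\Gamma_j$ to be constant in time, and they omit friction and particle emission. Simulations show that backreaction changes $\Gamma_j$ over the life of a loop [19]. Including this effect, and a distribution of birth sizes, would be the natural next step toward applying the inversion to data.
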